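\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\calo}{\mathcal O}
\newcommand{\hh}{\mathcal{HH}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The leading obstruction to formality in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

A DG algebra is {\em formal} if a chain of quasiisomorphisms joins it
to its cohomology algebra. One way to prove formality is to include
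the algebra in a family and apply a theorem of D.~Kaledin
\cite[Theorem 4.3]{K}. It concerns families whose cohomology sheaves,
together with their Hochschild cohomology sheaves, are vector bundles.
It says that all the fibers are formal if either (i) the generic fiber
is formal, or (ii) the negative-degree components of the second
Hochschild cohomology sheaf have no global sections.

Kaledin's proof attaches a Kodaira-Spencer class to the Rees algebra
of the family, and controls the Hochschild cohomology of the Rees
algebra by a spectral sequence. V.~Lunts \cite{L} pointed out that
this proof takes for granted the compatibility of Hochschild
cohomology with passage to fibers. He rebuilt the theory over an
affine base, for cohomology of finite total rank. C.~Emprin
\cite{E1,E3} has extended it to operads and properads, again by means
of Kaledin's class. The argument closest to ours is that of
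A.~Berglund and K.~B\"orjeson \cite[Proposition 3.4]{BB}, who deduce
an analogue of (i) for $\mathbb Z\subset\mathbb Q$ from the
step-by-step obstruction theory of \cite{HS,Sa}.

In this paper, we obtain both parts of the theorem from a single
observation: the first higher product that cannot be removed locally
is a non-zero global section of a Hochschild cohomology sheaf, and
this section vanishes wherever the fiber is formal. Since the base is
reduced, both the gluing and the vanishing can be checked at points,
where they are the same short computation over a field. We need no
Rees algebra, no Kodaira-Spencer class and no spectral sequence, and
the only Hochschild cohomology that occurs is that of an ordinary
graded algebra.

The computation is in Section~\ref{min}. It is not new: the statements
are essentially those of \cite[Section 3]{Sa}, and the gauge formula
is used in the same way in \cite[Section 1.2]{E2}. We prove what we
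need, quoting only the basic properties of minimal models. The theorem
is deduced in Section~\ref{main}. The two sections in between justify
the passage to fibers under the original assumptions, which allow
sheaves that are not quasicoherent and cohomology in infinitely many
degrees. We know of no earlier treatment of this step in that
generality. A reader content with finite total rank can skip
Lemmas~\ref{frac} and~\ref{jac}.

\section{Minimal models.}\label{min}

Base rings are commutative and contain $\mathbb Q$. Following
\cite[Section 3]{K}, we take all complexes and graded algebras to be
bounded below.

Let $B$ be a graded associative $R$-algebra, projective as an
$R$-module, and let $T=\bigoplus_{n\geq1}B[1]^{\otimes n}$ be the
tensor coalgebra. A coderivation of $T$ amounts to a sequence of maps
$B^{\otimes n}\to B$, $n \geq 1$. The product of $B$ gives a
coderivation $\delta_0$, and $\partial=[\delta_0,-]$ is the Hochschild
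differential. We say that a map $B^{\otimes n}\to B$ of degree $-l$
has {\em weight} $l$; weights add under the bracket. The maps of
weight $l$ form a complex
\begin{equation}\label{cochains}
C^i(B)_{-l}=\Hom_R^{-l}(B^{\otimes(i+l)},B),\qquad i+l\geq1,
\end{equation}
whose cohomology is denoted by $HH^i(B)_{-l}$. As coderivations, the
elements of $C^i(B)_{-l}$ have degree $i-1$.

A {\em minimal structure} on $B$ is a coderivation
$$
\delta=\delta_0+\delta_1+\delta_2+\cdots,\qquad
\delta_l\in C^2(B)_{-l},\qquad \delta^2=0.
$$
Thus $\delta_l$ is the $A_\infty$-operation usually called $m_{l+2}$.
An {\em isotopy} is a graded coalgebra automorphism $g$ of $T$ which
is the identity on $B[1]$; it acts by $\delta\mapsto g\delta g^{-1}$.
Since $g-1$ shortens tensors, $\log g$ is defined, and the isotopies
are exactly the exponentials $e^u$ of the coderivations
$u=u_1+u_2+\cdots$ with $u_l\in C^1(B)_{-l}$.

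If $B$ is the cohomology of a DG algebra $A$, then a {\em minimal
model} of $A$ is a minimal structure $\delta$ for which there is an
$A_\infty$-morphism $(B,\delta)\to A$ inducing the identity on
cohomology. Isotopies take minimal models to minimal models. We use
two classical facts that go back to T.~Kadeishvili \cite{Kad}; see
\cite[Section 3]{Ke} over a field and \cite[Section 2]{L} over a ring.
\begin{itemize}
\item[(M1)] A DG $R$-algebra with projective cohomology has a minimal
model.
\item[(M2)] Over a field, any two minimal models of $A$ are isotopic,
and $A$ is formal if and only if $\delta_0$ is one of them.
\end{itemize}
Units can be ignored, since over a field they do not affect formality
\cite[Chapter 3]{LH}.

We say that $\delta$ has {\em order $\geq l$}, where $l \geq 1$, if
$\delta_i=0$ for $0<i<l$. In this case the weight $l$ part of the
equation $\delta^2=0$ reads $\partial\delta_l=0$, and we get a class
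$[\delta_l]\in HH^2(B)_{-l}$.

\begin{lemma}\label{lead}
If $\delta$ and $\delta'$ are isotopic and both have order $\geq l$,
then $[\delta_l]=[\delta'_l]$.
\end{lemma}

\begin{proof}
Write $\delta'=e^u\delta e^{-u}$ and $w=[u,\delta]$. Then
\begin{equation}\label{gauge}
\delta'-\delta=w+\tfrac1{2!}[u,w]+\tfrac1{3!}[u,[u,w]]+\cdots.
\end{equation}
The bracket with $u$ raises weights, so $w$ and $\delta'-\delta$ have
the same term of lowest weight. Hence $w$ has no terms of weight $<l$,
and
\[
\delta'_l-\delta_l=w_l=\sum_{0\leq i<l}[u_{l-i},\delta_i]
=[u_l,\delta_0]=-\partial u_l.\qedhere
\]
\end{proof}

\begin{defn}
A minimal structure $\delta$ is {\em normal} if either
$\delta=\delta_0$, or the first non-zero term of $\delta-\delta_0$ is
not a coboundary.
\end{defn}

\begin{lemma}\label{normal}
Every minimal structure is isotopic to a normal one.
\end{lemma}

\begin{proof}
If $\delta$ has order $\geq l$ and $\delta_l=\partial v_l$ with
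$v_l\in C^1(B)_{-l}$, then $e^{v_l}\delta e^{-v_l}$ has order
$\geq l+1$ by \eqref{gauge}. Apply this for $l=1,2,\dots$ in turn. If
the process stops, we have reached a normal structure. If it does not,
the product $\cdots e^{v_2}e^{v_1}$ stabilizes on every tensor,
because $v_l$ kills tensors of length $\leq l$. It is an isotopy that
takes $\delta$ to $\delta_0$.
\end{proof}

\section{Base change.}

This section is commutative algebra. The first lemma is a standard
depth argument; for finitely generated modules, compare
\cite[Section 3]{L}.

\begin{lemma}\label{flat}
Let $F$ be a bounded below complex of flat modules over a Noetherian
ring $R$, with projective cohomology. Then the natural map
$H(F)\otimes M\to H(F\otimes M)$ is bijective for every $R$-module
$M$.
\end{lemma}

\begin{proof}
Lift $H(F)$ to cocycles and replace $F$ with the cone of the resulting
map $H(F)\to F$. We may then assume that $F$ is acyclic, and must show
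that $F\otimes M$ is always acyclic. Otherwise, let $n$ be the least
integer for which the functor $\Phi(M)=H^n(F\otimes M)$ is non-zero.
This functor is left exact and commutes with filtered colimits, so
$\Phi(R/\p)\neq0$ for some prime $\p$. Let $N$ be the quotient of
$R_\p$ by a maximal regular sequence. It has depth zero, so it
contains a copy of $R/\p$, and $\Phi(N)\neq0$. But the Koszul complex
is a finite flat resolution of $N$, so $F\otimes N$ is acyclic, a
contradiction.
\end{proof}

When $B$ lives in infinitely many degrees, the modules
\eqref{cochains} are infinite products, and they need not commute with
localization. We get around this by a variant of E.~Specker's argument
on linear forms on $\mathbb Z^{\mathbb N}$ \cite{Sp}.

\begin{lemma}\label{frac}
Let $R$ be a Noetherian domain with zero Jacobson radical and with
fraction field $K$. Let $B$ be a graded $R$-algebra, finitely
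generated and projective in each degree. If $E=HH^2(B)_{-l}$ is
finitely generated and torsion-free, then the map
$E\to HH^2(B\otimes K)_{-l}$ is injective.
\end{lemma}

\begin{proof}
We may assume that $R\neq K$. Suppose that a cocycle $c$ has non-zero
class in $E$, while $c=\partial u$ over $K$. Choose a linear form
$\lambda:E\to R$ with $\lambda[c]\neq0$, and a non-zero $t\in R$ that
does not divide $\lambda[c]$.

For each $j\geq1$, the values of $\partial u$ on tensors of degree
$\leq j$ involve only finitely many homogeneous components of $u$.
Let $u^{(j)}$ be their sum, and choose a non-zero $a_j\in R$ such that
$a_ju^{(j)}$ is defined over $R$. Since $ta_j$ is not in the Jacobson
radical, we can replace $a_j$ with a multiple so that $b_j=1+ta_j$ is
not a unit. The cocycle $z_j=a_jc-\partial(a_ju^{(j)})$ vanishes on
tensors of degree $\leq j$. Therefore the sums
$$
y_n=c+t\,(z_n+b_nz_{n+1}+b_nb_{n+1}z_{n+2}+\cdots),\qquad n\geq1,
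$$
are finite on each tensor and define cocycles over $R$. The difference
$y_n-b_ny_{n+1}=t(z_n-a_nc)$ is a coboundary, so
$\lambda[y_n]=b_n\lambda[y_{n+1}]$. Moreover, $\lambda[y_n]\neq0$,
since it is congruent to $\lambda[c]$ modulo $t$. Thus the ideals
$(\lambda[y_n])$ form a strictly increasing chain, which is impossible
in a Noetherian ring.
\end{proof}

\begin{lemma}\label{jac}
Every Noetherian domain $R$ has a localization $R_f$, $f\neq0$, with
zero Jacobson radical.
\end{lemma}

\begin{proof}
If $f=1$ does not work, take any $f\neq0$ in the Jacobson radical.
Given a non-zero $g\in R$, let $\q$ be maximal among the primes not
containing $fg$. A Noetherian domain that becomes a field after
inverting one element has dimension $\leq1$
\cite[Theorem 146]{Kap}, and this applies to $R/\q$. So all primes
strictly containing $\q$ are maximal, and hence contain $f$. Thus
$\q R_f$ is a maximal ideal that does not contain $g$.
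\end{proof}

\section{Sheaves of DG algebras.}\label{sheaves}

Let $X$ be a Noetherian scheme over a field of characteristic $0$. Let
$\A$ be a DG algebra of flat sheaves of $\calo_X$-modules whose
cohomology algebra $\B$ is flat and coherent in each degree. A
subscript $x\in X$ denotes the fiber, that is, the stalk tensored with
the residue field $k(x)$. By Lemma~\ref{flat} applied to the stalk, we
have $H(\A_x)=\B_x$.

Recall that if a bounded below complex $\F$ has quasicoherent
cohomology sheaves, and its terms have no higher cohomology on an
affine open $U$, then
\begin{equation}\label{sections}
H^i(\F(U))=\mathcal H^i(\F)(U).
\end{equation}
Indeed, by induction on the degree, its sheaves of cocycles and
coboundaries have no higher cohomology on $U$ either.

\begin{lemma}\label{models}
For every affine open $U\subset X$, there is a normal minimal
structure $\delta^U$ on $\B(U)$ whose fiber $\delta^U(x)$ is a minimal
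model of $\A_x$ for all $x\in U$.
\end{lemma}

\begin{proof}
If $\A$ is quasicoherent, put $\G=\A$. In general, let $\G$ be the
total complex of the cosimplicial Godement resolution of $\A$, with
the Alexander-Whitney product \cite[II.6]{G}. Its terms are flasque,
and the DG algebra map $\A\to\G$ is an $\calo_{X,x}$-linear homotopy
equivalence on the stalks at every $x$. So $\A_x\to\G_x$ is a
quasiisomorphism, and by (M2) these two algebras have the same minimal
models.

By \eqref{sections}, the cohomology of $\G(U)$ is the projective
module $\B(U)$. By (M1) and Lemma~\ref{normal}, $\G(U)$ has a normal
minimal model $\delta^U$. Tensor the $A_\infty$-morphism
$(\B(U),\delta^U)\to\G(U)$ with $k(x)$, and compose with
$\G(U)\otimes k(x)\to\G_x$. The result is an $A_\infty$-morphism
$(\B_x,\delta^U(x))\to\G_x$ that induces the identity of
$\B_x=H(\G_x)$.
\end{proof}

Formula \eqref{cochains}, with the inner $\Hom$, defines a complex of
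sheaves whose sections over an affine open $U$ are
$C^\bullet(\B(U))_{-l}$. Denote its cohomology sheaves by
$\hh^i(\B)_{-l}$. Its terms are products of vector bundles, and they
have no higher cohomology on affine opens, because \v Cech complexes
commute with products. In particular, these products are also derived
products, so the bar resolution identifies $\hh^i(\B)_{-l}$ with the
sheaf denoted by $\hh^i_{\mathcal D}(\B^\bullet)_{-l}$ in \cite{K}.

Assume from now on that all the sheaves $\hh^i(\B)_{-l}$ are coherent
and flat, and put $\E_l=\hh^2(\B)_{-l}$. By \eqref{sections}, for
affine $U$ we have
\begin{equation}\label{hhU}
HH^i(\B(U))_{-l}=\hh^i(\B)_{-l}(U).
\end{equation}

\begin{lemma}\label{inj}
For every $x\in X$, the map $\E_l\otimes k(x)\to HH^2(\B_x)_{-l}$
given by evaluating cochains at $x$ is injective.
\end{lemma}

\begin{proof}
Let $U$ be an affine neighborhood of $x$, and let $R$ be the quotient
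of $\calo(U)$ by the prime ideal of $x$. By Lemma~\ref{jac}, we can
shrink $U$ so that $R$ has zero Jacobson radical. The terms of
$C^\bullet(\B(U))_{-l}$ are products of finitely generated projective
modules. Since $\calo(U)$ is Noetherian, such products are flat and
commute with $-\otimes R$. The cohomology is projective by
\eqref{hhU}, so Lemma~\ref{flat} gives
$$
\E_l(U)\otimes R=HH^2(\B(U)\otimes R)_{-l}.
$$
By Lemma~\ref{frac}, this $R$-module embeds into $HH^2(\B_x)_{-l}$. It
remains to tensor with the fraction field $k(x)$ of $R$.
\end{proof}

If $\B$ has finite total rank, Lemma~\ref{inj} is simply
Lemma~\ref{flat} with $M=k(x)$.

\section{Formality of fibers.}\label{main}

We can now prove Kaledin's theorem. Irreducibility of the base plays
no role, and we state (i) so that it covers both the generic point of
a scheme and a general point of a variety.

\begin{theorem}\label{thm}
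Let $X$ be a reduced Noetherian scheme over a field of characteristic
$0$, and let $\A$ be a DG algebra of flat sheaves of
$\calo_X$-modules, with cohomology algebra $\B$. Suppose that the
sheaves $\B^i$ and $\hh^i(\B)_{-l}$ are coherent and flat for all $i$
and $l$. Then each of the following conditions implies that $\A_x$ is
formal for every $x\in X$.
\begin{enumerate}
\item The points with formal fiber are dense in $X$; for instance, $X$
is irreducible and the generic fiber is formal.
\item $H^0(X,\hh^2(\B)_{-l})=0$ for all $l\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For every affine open $U$, choose $\delta^U$ as in Lemma~\ref{models}.
Suppose that some fiber is not formal. By (M2), not all the $\delta^U$
are equal to $\delta_0$. Let $l\geq1$ be the least integer such that
$\delta^U_l\neq0$ for some $U$. Then all the $\delta^U$ have order
$\geq l$, and by \eqref{hhU} they define sections
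$$
s_U=[\delta^U_l]\in\E_l(U).
$$
By normality, at least one of them is non-zero.

If $x\in U\cap V$, then $\delta^U(x)$ and $\delta^V(x)$ are minimal
models of $\A_x$, so they are isotopic. By Lemmas~\ref{lead}
and~\ref{inj}, $s_U(x)=s_V(x)$. A section of a vector bundle on a
reduced scheme is determined by its values at points, so the $s_U$
glue to a non-zero section $s\in H^0(X,\E_l)$. Thus (ii) fails.

If $x\in U$ and $\A_x$ is formal, then $\delta^U(x)$ is isotopic to
$\delta_0$, and the same two lemmas give $s(x)=0$. So the points with
formal fiber lie in the zero locus of $s$, a proper closed subset of
$X$. Thus (i) fails too.
\end{proof}

\end{document}
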